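\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{{\bf Notation}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathsf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mss}{\mathcal M^{\rm ss}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
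\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\simil}{sim}

\begin{document}

\title[Supersingular components and non-crossing paths]
{Supersingular components of quaternionic unitary Shimura varieties
and non-crossing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terakado, Xue and Yu computed the number of irreducible components of the
supersingular locus of a PEL Shimura variety of type C at an odd unramified
prime. Their proof depends on the solution of the Chen--Zhu conjecture and on
the theorem that components of affine Deligne--Lusztig varieties have
stabilizers of maximal volume. We give a proof that uses neither. Lang's theorem
matches the orbits of components with systems of non-crossing paths. The
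stabilizers can be read off from the paths, and the paths are counted by the
reflection principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $N\ge 3$ an integer prime to $p$, and $k$ an algebraically
closed field of characteristic $p$. For the Siegel moduli space over $k$, Li and
Oort \cite{LO} showed that the irreducible components of the supersingular locus
are counted by a class number of quaternion Hermitian lattices. At level $N$, a
mass formula turns this number into a closed expression \cite{HI,Yu}. Terakado,
Xue and Yu \cite{TXY} extended the formula to Shimura varieties of type C. The
purpose of this paper is to give a simpler proof of their theorem.

Let $(B,*,O_B,V,\psi,\Lambda,h_0)$ be a principal integral PEL datum of type C
and rank $m$. Thus $B$ is a totally indefinite quaternion algebra over a totally
real field $F$ of degree $d$, with a positive involution $*$ and a $*$-stable
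maximal order $O_B$. The free $B$-module $V$ of rank $m$ carries a
non-degenerate alternating form $\psi\colon V\times V\to\Q$ with
$\psi(bx,y)=\psi(x,b^*y)$, and $\Lambda\subset V$ is a self-dual $O_B$-lattice.
Write $b^*=\gamma\bar b\gamma^{-1}$, where the bar is the canonical involution
and $\bar\gamma=-\gamma$. Let $\G$ be the $\Z$-group scheme of $O_B$-linear
similitudes of $(\Lambda,\psi)$. Let $\cM$ be the moduli scheme over $k$ of
principally polarized $O_B$-abelian varieties of dimension $2dm$ with the
determinant condition and a level-$N$ structure, and let $\Mss$ be its
supersingular locus.

Let $\Delta$ be the discriminant of $B$ over $F$, and let $\Pi_v$ be a
uniformizer of $B_v$ for $v\mid\Delta$. For a finite place $v$ of $F$, write
$q_v$ for the size of the residue field and $f_v$ for its degree. We assume that
$p$ is \emph{unramified in $B$}, meaning that $p$ is unramified in $F$ and prime
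to $\Delta$. Let $\Delta'$ be the product of $\Delta$ and the places $v\mid p$
with $f_v$ odd. This is the discriminant of the quaternion $F$-algebra in the
Brauer class of $B\otimes_\Q D_{p,\infty}$, where $D_{p,\infty}$ is the definite
quaternion $\Q$-algebra of discriminant $p$.

\begin{thm}[{\cite[Theorem 1.4]{TXY}}]\label{thm:main}
If $p>2$ is unramified in $B$, then $\Mss$ has exactly
\[
|\G(\Z/N\Z)|\cdot\prod_{v\mid p}\binom{f_v}{\lfloor f_v/2\rfloor}^{m}\cdot
\frac{(-1)^{dm(m+1)/2}}{2^{md}}\prod_{j=1}^m\zeta_F(1-2j)\cdot
\prod_{v\mid\Delta'}\lambda_v
\]
irreducible components, where
\[
\lambda_v=\begin{dcases*}
\prod_{i=1}^m\bigl(q_v^i+(-1)^i\bigr)&
if $m$ is odd, or $v\nmid p$ and $\ord_{\Pi_v}(\gamma)$ is odd;\\
\prod_{i=1}^{m/2}\bigl(q_v^{4i-2}-1\bigr)& otherwise.
\end{dcases*}
\]
\end{thm}

Uniformization and the mass formula reduce the theorem to a local problem. Let
$W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$. Fix $f\ge1$ and put $q=p^f$.
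Let $\cN$ be a symplectic $L$-space of dimension $2m$ with an isoclinic
$\sigma^f$-linear bijection $\Phi$ such that
$\langle\Phi x,\Phi y\rangle=q\langle x,y\rangle^{\sigma^f}$. Consider the space
of lattice chains
\begin{equation}\label{eq:X}
X=\bigl\{(M_i)_{i\in\Z}\ :\ M_{i+1}\subset M_i\subset\cN,\quad
M_i=p^iM_i^\vee,\quad M_{i+f}=\Phi M_i\bigr\}.
\end{equation}
It is an affine Deligne--Lusztig variety, closed in a product of $f$ Witt vector
affine Grassmannians \cite{Zhu,BS}. The centralizer $J$ of $\Phi$ in $\Sp(\cN)$
acts on it.

\begin{thm}\label{thm:local}
The dimension of $X$ is $\delta(f)\coloneqq\sum_{a=1}^m\lfloor af/2\rfloor$. The
irreducible components of this dimension form $\binom{f}{\lfloor f/2\rfloor}^m$
orbits under $J$. The stabilizer of each is a parahoric subgroup whose reductive
quotient over $\F_q$ is
\[
\begin{dcases*}
\Sp_{2m}& if $f$ is even;\\
{\rm U}_m& if $f$ and $m$ are odd;\\
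\Res_{\F_{q^2}/\F_q}\Sp_m& if $f$ is odd and $m$ is even.
\end{dcases*}
\]
\end{thm}

This statement is the difficult part of Theorem~\ref{thm:main}. In \cite{TXY} it
is deduced from two general theorems, by computing a weight multiplicity for the
dual group and comparing the volumes of all maximal parahoric subgroups. The
first theorem is the Chen--Zhu conjecture, proved by Nie \cite{Nie} and Zhou--Zhu
\cite{ZZ}. The second says that the stabilizers have maximal volume, and is due to
He--Zhou--Zhu \cite{HZZ} and Nie \cite{Nie}. The arguments of \cite{ZZ,HZZ} rest
on the base change fundamental lemma. The most direct earlier route that we know
is Nie's. It reduces the count of orbits to the superbasic case, which Hamacher
and Viehmann \cite{HV} settled using the sweep map. It finds the stabilizers by a
study of ``small'' cocharacters, together with the theorem of \cite{ZZ} that
stabilizers are parahoric. Shimada's recent enumeration of small cocharacters
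\cite{Shimada} builds on Nie's results. None of these results is used below.

Our proof runs as follows. Seen from a $\Phi$-fixed point $c$ of the building of
$\Sp(\cN)$, a chain becomes a diagram of $2m$ walks with steps $\pm\frac12$.
Lang's theorem gives the dimension of the stratum with a given diagram, and for
generic $c$ the dimension is largest when the walks cross as little as possible.
We then move $c$ until neighbouring walks touch. At that moment $c$ is a vertex
of the building of $J$ and the stratum is irreducible. Hence its closure has the
same stabilizer as $c$, and its diagram is a complete invariant of its
$J$-orbit. It remains to count the diagrams.

Several ideas come from earlier work. For generic $c$, our strata are the
semi-module strata of de Jong and Oort \cite{dJO}, as generalized in
\cite{HV,Nie}, and Lemma~\ref{lem:lang} is then a form of
\cite[Proposition 2.9]{Nie}. Our ordered and tight diagrams are analogues of
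Nie's ordered and rigid semi-modules for $\GL_n$ \cite{NieGL}. For even $f$,
the description of a component by its position relative to a hyperspecial vertex
goes back to Xiao and Zhu \cite{XZ}. The saving comes from three points. We apply
Lang's theorem to the fixer of any finite set of points, so that $c$ can be moved
in one step. Proposition~\ref{prop:irr} gives irreducibility and the stabilizer
together. Finally, the stabilizer separates the orbits, so that only an
elementary count is left.

The global step follows \cite{TXY} in using Rapoport--Zink uniformization and the
mass formula for parahoric level. Besides these, we quote the purity theorem of
\cite{dJO} and standard facts on buildings, Hermitian lattices, Galois cohomology
and complex multiplication. The existence theorems
\cite[Theorems 1.2 and 1.3]{TXY} are neither used nor reproved.

\begin{notation}
The number of components does not depend on $k$, so we take $k=\overline\F_p$.
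We describe perfect schemes by their $k$-points, and $\Irr$ denotes the set of
irreducible components. The similitude character is $\simil$, and a superscript
$1$ denotes its kernel. We put $O_v=O_{F_v}$ and
$\K^p=\ker(\G(\wh\Z^p)\to\G(\Z/N\Z))$.
\end{notation}

\section{Self-dual local lattices}\label{sec:lattices}

For a prime $\ell$ we have $\G^1(\Z_\ell)=\prod_{v\mid\ell}U_v$, where $U_v$ is
the isometry group of $\Lambda_v$. We recall the structure of $\Lambda_v$; compare
\cite[Section 2]{TXY}. We may rescale $\gamma$ by $F_v^\times$, since this changes
neither $*$ nor the parity of $\ord_{\Pi_v}(\gamma)$.

Suppose that $v\nmid\Delta$. The element $\gamma$ normalizes
$O_{B_v}\simeq\Mat_2(O_v)$, so we may take $\gamma\in\GL_2(O_v)$. Then $*$ is the
adjoint involution of the perfect symmetric form $\det(x,\gamma^{-1}y)$ on
$O_v^2$. Morita equivalence therefore turns $\Lambda_v$ into a self-dual
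symplectic $O_v$-lattice of rank $2m$.

Suppose that $v\mid\Delta$, and arrange that $e\coloneqq\ord_{\Pi_v}(\gamma)$ is
$0$ or $1$. Let $\vartheta$ generate the inverse different of $F_v/\Q_\ell$. The
formula
\[
\psi(x,\gamma y)=\Tr_{F_v/\Q_\ell}\bigl(\vartheta\Trd h(x,y)\bigr)
\]
defines a Hermitian form $h$ for the canonical involution of $B_v$. Self-duality
says that $\Lambda_v=\{x: h(x,\Lambda_v)\subset\Pi_v^{e-1}O_{B_v}\}$. By
\cite[Proposition 6.1]{Jac}, such a lattice has an orthonormal basis if $e=1$. If
$e=0$, it is an orthogonal sum of planes spanned by isotropic vectors $x,y$ with
$h(x,y)=\Pi_v^{-1}$, and in particular $m$ is even.

\begin{lemma}\label{lem:lattice}
{\rm (1)} The group $U_v$ is parahoric. Its reductive quotient is $\Sp_{2m}$ if
$v\nmid\Delta$. For $v\mid\Delta$ it is ${\rm U}_m$ if $e=1$, and
$\Res_{\F_{q_v^2}/\F_{q_v}}\Sp_m$ if $e=0$.

{\rm (2)} The maps $\simil\colon\G(\Z_\ell)\to\Z_\ell^\times$ and
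$\G(\Z_\ell)\to\G(\Z/\ell^r\Z)$, $r\geq 1$, are surjective.
\end{lemma}

\begin{proof}
(1) The case $v\nmid\Delta$ is clear. Otherwise $U_v$ is the stabilizer of the
self-dual chain $(\Pi_v^i\Lambda_v)_i$ in a simply connected group, so it is
parahoric. Its reductive quotient is the isometry group of the form induced by
$h\,\Pi_v^{1-e}$ on the $\F_{q_v^2}$-space $\Lambda_v/\Pi_v\Lambda_v$. This form
is Hermitian if $e=1$ and alternating if $e=0$.

(2) Let $t\in\Z_\ell^\times$. To obtain the multiplier $t$, scale one isotropic
basis vector of each hyperbolic plane by $t$, and each vector of an orthonormal
basis by a unit of reduced norm $t$.

Let $\dagger$ be the adjoint involution of
$\mathcal O=\End_{O_B}(\Lambda)\otimes\Z_\ell$. Every $s=s^\dagger\in\mathcal O$
has the form $z+z^\dagger$ with $z\in\mathcal O$. Indeed, by self-duality $s$
corresponds at each $v$ to an alternating matrix over $O_v$ or to a Hermitian
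matrix over $\Pi_v^{e-1}O_{B_v}$. We take its upper triangular half, using that
the diagonal entries lie in $O_v=\Trd(O_{B_v})$. Now if $g\in\mathcal O$
satisfies $g^\dagger g=t(1+\ell^rs)$, then $g(1-\ell^rz)$ is a similitude modulo
$\ell^{2r}$. Iterating, we obtain an element of $\G(\Z_\ell)$ congruent to $g$
modulo $\ell^r$.
\end{proof}

\section{The moduli space and its supersingular locus}

\subsection{Dieudonn\'e modules}\label{ss:dieu}
Let $(M,\mathsf F)$ be the Dieudonn\'e module of a geometric point of $\cM$, and
let $v\mid p$. By Morita equivalence as in Section~\ref{sec:lattices}, the
$v$-part of $M$ amounts to self-dual symplectic lattices $M^i$ of rank $2m$, for
$i\in\Z/f_v\Z$, with maps $\mathsf F\colon M^i\to M^{i+1}$ satisfying
$\langle\mathsf Fx,\mathsf Fy\rangle=p\langle x,y\rangle^\sigma$. Put
\[
\cN_v=M^0[1/p],\qquad\Phi=\mathsf F^{f_v},\qquad M_i=\mathsf F^iM^{-i}.
\]
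Then $(M_i)$ satisfies the conditions in \eqref{eq:X}. Conversely, by duality
these conditions force $pM_i\subset M_{i+1}$ and $\dim M_i/M_{i+1}=m$. So every
such chain comes from a self-dual Dieudonn\'e lattice with the determinant
condition.

The Newton polygon $\nu_v$ of $(\cN_v,\Phi)$ is a rescaling of that of the
$v$-part of the $p$-divisible group. It is convex, runs from $(0,0)$ to
$(2m,mf_v)$, and has integral break points. Its slopes lie in $[0,f_v]$ and are
symmetric about $f_v/2$. The point is supersingular if and only if every $\nu_v$
is a straight line. In that case we write $X_v$ and $J_v$ for the space
\eqref{eq:X} and the group attached to $\cN_v$.

\subsection{Existence and dimension}

\begin{lemma}\label{lem:nonempty}
The locus $\Mss$ is non-empty.
\end{lemma}

\begin{proof}
We reduce a suitable CM point. Choose a totally imaginary quadratic extension
$E/F$ in which no place dividing $p\Delta$ splits. It embeds in $B$. Write $V$ as
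an orthogonal sum of free modules $Bx_1,\dots,Bx_m$, and let $a\in E$ act on
$Bx_r$ by $bx_r\mapsto bax_r$. At a real place of $F$, the module $Bx_r$ becomes
the tensor product of a Euclidean plane and a symplectic plane, with $E$ acting on
the latter. Hence $\psi(\jmath x,y)$ is symmetric and positive definite for one
of the two square roots $\jmath$ of $-1$ in $E\otimes_F\R$.

These choices make $V_\R/\Lambda$ a principally polarized $O_B$-abelian variety
with a level-$N$ structure. The determinant condition is automatic in
characteristic zero, as $B\otimes\R\simeq\Mat_2(\R)^d$. Since
$B\otimes_FE\simeq\Mat_2(E)$, this variety is isogenous to a product of
$d$-dimensional abelian varieties with complex multiplication by $E$. So it is
defined, with its additional structures, over a number field where it has good
reduction \cite{ST}. The reduction is a point of $\cM$. Every place of $E$ above
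$p$ is fixed by complex conjugation, so all slopes equal $\frac12$ by the
Shimura--Taniyama formula \cite[Lemme 5]{Tate}.
\end{proof}

The next lemma is a standard application of purity; compare \cite{Hamacher}.

\begin{lemma}\label{lem:purity}
Every irreducible component $Y$ of $\Mss$ has dimension at least
$\sum_{v\mid p}\delta(f_v)$.
\end{lemma}

\begin{proof}
For a $p$-divisible group over an irreducible variety, the locus where the Newton
polygon differs from the generic one is empty or closed of pure codimension one
\cite[Theorem 4.1]{dJO}. The scheme $\cM$ is smooth of dimension $dm(m+1)/2$
\cite[Section 5]{Kottwitz}. Start with a component of $\cM$ containing $Y$. As long
as some generic polygon $\nu_v$ is not straight, pass to a component, containing
$Y$, of the locus where $\nu_v$ jumps. Each step lowers the dimension by one, and
the process ends at $Y$.

Newton polygons rise under specialization, and a polygon that rises leaves one of
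its break points below it. By symmetry, each step therefore removes an element
from the set of triples $(v,a,b)$ with $a,b\in\Z$, $1\le a\le m$ and
$\nu_v(a)\le b<af_v/2$. So there are at most $\sum_{v,a}\lceil af_v/2\rceil$
steps. Subtracting this from $\dim\cM=\sum_{v,a}af_v$ gives the bound.
\end{proof}

\subsection{Uniformization}
Fix a point of $\Mss$. Let $I$ be the $\Q$-group of its $B$-linear
self-quasi-isogenies that preserve the polarization up to a scalar. The locus
$\Mss$ is the basic locus, and $\G_\Q$ satisfies the Hasse principle
\cite[Section 7]{Kottwitz}. Hence \cite[Theorem 6.30]{RZ} gives the following.
The group $I$ is an inner form of $\G_\Q$, the group $I^1(\R)$ is compact,
$I(\A_f^p)=\G(\A_f^p)$, and $I^1(\Q_p)=\prod_{v\mid p}J_v$. Moreover $\Mss$ is the
\'etale quotient
\begin{equation}\label{eq:RZ}
I(\Q)\backslash\bigl(\mathbb X\times\G(\A_f^p)/\K^p\bigr),
\end{equation}
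where $\mathbb X=\coprod_{j\in\Z}\mathbb X^{(j)}$ is the reduced Rapoport--Zink
space and $\mathbb X^{(j)}$ parametrizes the Dieudonn\'e lattices with
$M=p^jM^\vee$. By \cite[Proposition 3.11]{Zhu}, the perfection of $\mathbb X$ is
the corresponding affine Deligne--Lusztig variety. So Section~\ref{ss:dieu} gives
a homeomorphism $\mathbb X^{(0)}\simeq\prod_{v\mid p}X_v$.

\begin{prop}\label{prop:unif}
There is a dimension-preserving bijection
\[
\Irr(\Mss)\simeq I^1(\Q)\Big\backslash\Bigl(\prod_{v\mid p}\Irr(X_v)\times
\G^1(\A_f^p)\G(\wh\Z^p)/\K^p\Bigr).
\]
\end{prop}

\begin{proof}
The map $\simil\colon I(\Q)\to\Q_{>0}$ is onto. Indeed, for $t>0$ the fiber over
$t$ is a torsor under the simply connected group $I^1$ with the real point
$\sqrt t$, so it has a rational point \cite[Theorem 6.6]{PR}. Now send
$(x,g)\in\mathbb X^{(j)}\times\G(\A_f^p)$ to
$p^j\prod_{\ell\ne p}\ell^{\ord_\ell\simil(g)}\in\Q_{>0}$. This map is
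$I(\Q)$-equivariant, so \eqref{eq:RZ} is the quotient of its fiber over $1$ by
$I^1(\Q)\times\K^p$. By Lemma~\ref{lem:lattice}(2), that fiber is
$\mathbb X^{(0)}\times\G^1(\A_f^p)\G(\wh\Z^p)$. Passing to irreducible components
gives the bijection.
\end{proof}

\section{Irreducible components and their stabilizers}

In Sections \ref{ss:paths}--\ref{ss:count} we prove Theorem~\ref{thm:local}. We
fix $f$ and put $n=\lfloor f/2\rfloor$, $\delta=\delta(f)$ and $G=\Sp(\cN)$. We
write $\Phi(g)=\Phi g\Phi^{-1}$ for $g\in G$, so that $J=G^\Phi$.

\subsection{Paths in an apartment}\label{ss:paths}
By the Dieudonn\'e--Manin theorem, $\cN$ is a sum of copies of one simple
$\Phi$-module. The pairing then amounts to a symplectic form ($f$ even) or a
quaternion Hermitian form ($f$ odd) over $\Q_q$, and such a form is determined by
its rank. So we may choose a basis $e_1,\dots,e_{2m}$ as follows. With
$j'=2m+1-j$, the non-zero pairings are $\langle e_j,e_{j'}\rangle=(-1)^{j-1}$, and
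\[
\begin{dcases*}
\Phi e_j=p^ne_j& if $f$ is even;\\
\Phi e_{2r-1}=p^ne_{2r},\quad\Phi e_{2r}=-p^{n+1}e_{2r-1}& if $f$ is odd.
\end{dcases*}
\]
Let $w$ be the permutation of the indices induced by $\Phi$. Its orbits are
called \emph{blocks}. They are the singletons if $f$ is even and the pairs
$\{2r-1,2r\}$ if $f$ is odd, and we list them in their natural order.

Let $\cB$ be the building of $G$. The diagonal torus $T$ has the apartment
\[
\cA=\{a\in\R^{2m}:a_{j'}=-a_j\},
\]
in which a lattice $\bigoplus_jp^{a_j+i/2}We_j$ gives the vertex $a$. The roots
are the linear forms $\alpha(a)=a_j-a_l$ on $\cA$ with $j\ne l$, and the walls
are the hyperplanes on which a root takes a given integer value. We call $\alpha$
\emph{internal} if $j$ and $l$ lie in one block. The map $\Phi$ acts on $\cA$
with linear part $w$. If $f$ is even it acts trivially. If $f$ is odd it sends
$(a_{2r-1},a_{2r})$ to $(a_{2r}+\frac12,a_{2r-1}-\frac12)$, so $\cA^\Phi$ is
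defined by the equations $c_{2r-1}-c_{2r}=\frac12$.

A point is \emph{generic} if it lies on no wall. The letter $\rho$ will denote a
sufficiently small vector of $\cA$ that is constant on each block and strictly
decreasing from block to block. If $c\in\cA^\Phi$, then $c-\rho$ is a generic
point of $\cA^\Phi$.

For a finite non-empty set $\Omega\subset\cA$, let $G_\Omega$ be its pointwise
stabilizer. We use the following standard facts about the simply connected group
$G$; see \cite[Sections 2 and 3]{Tits} and \cite{BT}.
\begin{itemize}
\item[(B1)] The group $G_\Omega$ consists of the $W$-points of a smooth group
scheme with connected fibers. It is generated by $T(W)$ and the root elements
$u_\alpha(t)$ with
$\ord_p t\ge r_\alpha(\Omega)\coloneqq\lceil\max_\Omega\alpha\rceil$. For
$\Omega\subset\Omega'$ we have
$\dim G_\Omega/G_{\Omega'}=\sum_\alpha(r_\alpha(\Omega')-r_\alpha(\Omega))$.
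\item[(B2)] If $c$ is generic, then every edge of $\cB$ is $G_c$-conjugate to an
edge of $\cA$, and distinct vertices of $\cA$ are not $G_c$-conjugate.
\item[(B3)] If $g\in G$ and $a,c,ga,gc\in\cA$, then $ga-gc$ is a rearrangement of
$a-c$.
\item[(B4)] The building of $J$ is $\cB^\Phi$. Suppose that $c$ is the only point
of $\cA^\Phi$ lying on all the walls through $c$. Then $c$ is a vertex of
$\cB^\Phi$, so $G_c^\Phi$ is a maximal bounded subgroup of $J$ and fixes no other
point of $\cB^\Phi$.
\end{itemize}

A \emph{relabelling} is a permutation $u$ of the indices that commutes with
$j\mapsto j'$ and with $w$.

\begin{lemma}\label{lem:lift}
Let $u$ be a relabelling, and let $c,\tilde c\in\cA^\Phi$ satisfy
$\tilde c-uc\in\Z^{2m}$. Then the map $a\mapsto\tilde c+u(a-c)$ is induced by a
monomial matrix in $J$.
\end{lemma}

\begin{proof}
It is induced by a monomial matrix $g\in G$. It commutes with $\Phi$, so
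$g^{-1}\Phi(g)\in T(W)$. By Lang's theorem for $T(W)$, the coset $gT(W)$ meets
$J$.
\end{proof}

A point of $X$ is a sequence of vertices $(x_i)$ of $\cB$, with $x_i$ joined to
$x_{i+1}$ by an edge. A \emph{path} is a point $\xi=(\xi(i))$ of $X$ all of whose
vertices lie in $\cA$. Explicitly,
\[
\xi(0)\in\Z^{2m},\qquad\xi(i+1)-\xi(i)\in\{\pm\tfrac12\}^{2m},\qquad
\xi(i+f)=\Phi\xi(i).
\]

\subsection{Strata and their dimensions}
Let $\xi$ be a path and $\Omega\subset\cA^\Phi$ a finite non-empty set. Define a
locally closed subset of $X$ by
\[
X_\Omega(\xi)=\bigl\{x\in X:(x_i,x_{i+1})\in
G_\Omega\cdot(\xi(i),\xi(i+1))\text{ for all }i\bigr\}.
\]
We write $X_c(\xi)$ if $\Omega=\{c\}$. By (B2), for generic $c$ these strata
partition $X$. A \emph{rise} of $\xi$ is a pair $(i,\alpha)$, with $0\le i<f$ and
$\alpha$ a root, such that $\alpha(\xi(i+1))=\alpha(\xi(i))+1$. Each $i$
contributes $m(m+1)/2$ rises.

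\begin{lemma}\label{lem:lang}
The irreducible components of $X_\Omega(\xi)$ are disjoint, and $G_\Omega^\Phi$
permutes them transitively. Their dimension is the number of rises with
$\alpha(\xi(i))\ge\max_\Omega\alpha$. It is also the number of rises with
$\alpha(\xi(i+1))\le\min_\Omega\alpha$.
\end{lemma}

\begin{proof}
The path has period $2f$, so a deep enough congruence subgroup of $G_\Omega$ fixes
it. The quotient $H$ of $G_\Omega$ by this subgroup is a connected perfect
algebraic group with Frobenius $\Phi$, and $G_\Omega^\Phi\to H^\Phi$ is onto by
Lang's theorem. Let $H_i\subset H$ be the stabilizer of $\xi(i)$, and put
\[
\wt X=\bigl\{(h_i)_{i\in\Z}:h_i\in H,\quad h_{i-1}^{-1}h_i\in H_i,\quad
h_{i+f}=\Phi(h_i)\bigr\}.
\]
The map $\wt X\to H_1\times\dots\times H_f$ with coordinates $h_{i-1}^{-1}h_i$ is
the pull-back of the Lang covering $h_0\mapsto h_0^{-1}\Phi(h_0)$ along the
multiplication map. So $\wt X$ is an \'etale $H^\Phi$-torsor over a group, and
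this group is connected by (B1). The components of $\wt X$ are therefore disjoint
and permuted transitively by $H^\Phi$.

The map $\wt X\to X_\Omega(\xi)$, $(h_i)\mapsto(h_i\xi(i))$, is the pull-back of
the product of the orbit maps of the $f$ edges $(\xi(i),\xi(i+1))$, $0\le i<f$. So
it is a torsor under the connected group $\prod_{i=0}^{f-1}(H_i\cap H_{i+1})$.
This proves the first assertion. As $\dim H_0=\dim H_f$, it also gives
\[
\dim X_\Omega(\xi)=\sum_{i=0}^{f-1}\dim H_i/(H_i\cap H_{i+1})
=\sum_{i=0}^{f-1}\dim H_{i+1}/(H_i\cap H_{i+1}).
\]
By (B1), these sums are the two numbers in the statement.
\end{proof}

\begin{defn}
A \emph{diagram} is a sequence $y\colon\Z\to\cA$ with steps in
$\{\pm\frac12\}^{2m}$ and $y(i+f)=wy(i)$. Its coordinates $y_j$ are its
\emph{strands}. The diagram is \emph{ordered} if
\begin{itemize}
\item[(a)] $y_j(i)\ge y_l(i)$ for all $i$ whenever $j$ lies in an earlier block
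than $l$;
\item[(b)] for odd $f$, the difference of the two strands of each block changes
sign exactly once as $i$ goes from $0$ to $f$.
\end{itemize}
It is \emph{tight} if, in addition, any two consecutive blocks \emph{touch},
meaning that $y_j(i)=y_l(i)$ for some $i$, some $j$ in the one and some $l$ in the
other. A path $\xi$ and a point $c\in\cA^\Phi$ give the diagram $y(i)=\xi(i)-c$. We
call $(\xi,c)$ ordered or tight if this diagram is.
\end{defn}

For odd $f$, the two strands of a block are exchanged after $f$ steps. So their
difference lies in $\frac12+\Z$, and it changes sign at least once.

\begin{lemma}\label{lem:dim}
{\rm (1)} If $c\in\cA^\Phi$ is generic, then $\dim X_c(\xi)\le\delta$. Equality
holds if and only if the diagram becomes ordered after a permutation of the
blocks.

{\rm (2)} If $(\xi,c)$ is ordered, then $(\xi,c_0)$ is tight for some
$c_0\in\cA^\Phi$. The strata $X_c(\xi)$, $X_{c_0}(\xi)$ and $X_{\{c,c_0\}}(\xi)$
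all have dimension $\delta$.
\end{lemma}

\begin{proof}
(1) Since $c$ is generic, each rise satisfies exactly one of
\[
\alpha(y(i))>0,\qquad\alpha(y(i+1))<0,\qquad\alpha(y(i))<0<\alpha(y(i+1)).
\]
Let $\kappa$ be the number of rises of the third kind. This is the total number of
sign changes of the roots, taken up to sign, along $y(0),\dots,y(f)$. Adding the
two formulas of Lemma~\ref{lem:lang}, we get
\[
2\dim X_c(\xi)=fm(m+1)/2-\kappa .
\]
Let $\kappa_0$ be the number of internal roots up to sign. It is $0$ for even $f$
and $\lceil m/2\rceil$ for odd $f$, so $2\delta=fm(m+1)/2-\kappa_0$. Every internal
root changes sign, so $\kappa\ge\kappa_0$. Equality means that (b) holds and that
strands of different blocks never cross. In that case no strand can stay between
the two strands of another block, since these cross. So the blocks are totally
ordered by height.

(2) We can shift the blocks of $y$ vertically, in any way compatible with
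$y_{j'}=-y_j$, by moving $c$ in $\cA^\Phi$. The minimal gaps between consecutive
blocks are symmetric under $j\mapsto j'$, so we can close them all. This gives
$c_0$.

Let $(i,\alpha)$ be a rise, with $\alpha(a)=a_j-a_l$. The condition
$\alpha(\xi(i))\ge\alpha(c)$ is the same for all $c$ such that $(\xi,c)$ is
ordered. Indeed, if $\alpha$ is internal, then $\alpha(c)$ does not depend on $c$.
If $j$ lies in an earlier block than $l$, the condition holds. If $j$ lies in a
later block, it fails, because $\alpha(y(i))=\alpha(y(i+1))-1<0$. By
Lemma~\ref{lem:lang}, the three strata have the same dimension as
$X_{c-\rho}(\xi)$, which is $\delta$ by (1).
\end{proof}

\subsection{Tight diagrams and stabilizers}

\begin{lemma}\label{lem:vertex}
Let $(\xi,c)$ be tight. Then $c$ satisfies the hypothesis of {\rm (B4)}, and the
reductive quotient of $G_c^\Phi$ is the group listed in Theorem~\ref{thm:local}.
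Moreover, $G_c^\Phi$ contains a monomial matrix that reverses the order of the
blocks.
\end{lemma}

\begin{proof}
A contact $y_j(i)=y_l(i)$ gives $c_j-c_l\in\Z$, hence a wall through $c$. These
walls link each block to the next, so they determine $c$ in $\cA^\Phi$. They also
show that the set $C\subset\R/\Z$ of classes of the $c_j$ in a block is the same
for all blocks.

The reductive quotient of $G_c$ is the isometry group of the graded space
$\bigoplus_{z\in C}V_z$, where $V_z$ has a basis indexed by the $j$ with
$c_j\equiv z$ and is dual to $V_{-z}$. The map $\Phi$ sends $V_z$ to $V_{z+f/2}$.
If $f$ is even, $C$ has one element and we get $\Sp_{2m}$. If $f$ and $m$ are odd,
the middle block has $c_m=\frac14$, so $C=\{\pm\frac14\}$. Then $\Phi$ exchanges
$V_{1/4}$ with its dual, and we get ${\rm U}_m$. If $f$ is odd and $m$ is even, the
two middle blocks are mirror images, so by (a) they can touch only at height $0$.
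Hence some $c_j$ lies in $\frac12\Z$, and $C=\{0,\frac12\}$. Then $\Phi$ exchanges
the symplectic spaces $V_0$ and $V_{1/2}$, and we get
$\Res_{\F_{q^2}/\F_q}\Sp_m$.

An index $j$ is determined by its block and the class of $c_j$. Reversing the
blocks and keeping the classes defines a relabelling $u$ with $c-uc\in\Z^{2m}$.
Lemma~\ref{lem:lift} gives the last assertion.
\end{proof}

\begin{prop}\label{prop:irr}
If $(\xi,c)$ is tight, then $X_c(\xi)$ is irreducible. The stabilizer in $J$ of its
closure $Y(\xi,c)$ is $G_c^\Phi$.
\end{prop}

\begin{proof}
Put $Z=X_c(\xi)$ and $P=G_c^\Phi$, and let $Z_0$ be the component of $Z$ through
$\xi$. Let $P^+$, $P^0$ and $P^-$ be the block upper unipotent, block diagonal and
block lower unipotent subgroups of $P$.

\emph{Step 1: $G_{c-\rho}^\Phi$ is transitive on $\Irr(Z)$.}
Since $G_{c-\rho}\subset G_c$, the set $Z$ is a union of strata
$X_{c-\rho}(\tilde\xi)$. For each of them put $\tilde y=\tilde\xi-c$. By (B3),
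$\tilde y(i)$ is a rearrangement of $y(i)$ for every $i$. In particular the union
is finite.

Suppose that $X_{c-\rho}(\tilde\xi)$ has dimension $\delta$. By
Lemma~\ref{lem:dim}(1), the blocks of $\tilde y+\rho$ descend in some order
$\pi(1),\pi(2),\dots$. As $\rho$ is small, the blocks of $\tilde y$ descend weakly
in the same order. So at every time, block $\pi(r)$ of $\tilde y$ occupies the same
heights as block $r$ of $y$. By tightness, blocks $\pi(r)$ and $\pi(r+1)$ of
$\tilde y$ touch. Hence $\rho$ is larger on the former, that is,
$\pi(r)<\pi(r+1)$. So $\pi$ is the identity. Now $\tilde y\equiv y$ modulo
$\Z^{2m}$, while two strands of one block are incongruent modulo $\Z$. It follows
that $\tilde\xi=\xi$.

Since $Z$ has pure dimension $\delta$, the stratum $X_{c-\rho}(\xi)$ is dense in
$Z$. The claim follows from Lemma~\ref{lem:lang}.

\emph{Step 2: $P^-$ and $P^0$ stabilize $Z_0$.}
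A root $\alpha$ below the block diagonal satisfies $\alpha(\xi(i))\le\alpha(c)$ for
all $i$, by (a). So $P^-$ fixes $\xi$, and hence $Z_0$.

The block diagonal subgroup of $G_c$ is a product of connected $\Phi$-stable groups
$R$, one for each orbit of blocks under $j\mapsto j'$. Each $R$ fixes some vertex
$\xi(s)$. For even $f$ this is clear, as $R\subset T(W)$. For odd $f$, the group $R$
is an Iwahori subgroup of $\GL_2(L)$ or $\SL_2(L)$, with internal roots
$\pm\alpha$. As $\alpha(y)$ changes sign, we have $|\alpha(y(s))|=\frac12$ for some
$s$. Then $\pm\alpha(\xi(s))\le\lceil\pm\alpha(c)\rceil$, so $R$ fixes $\xi(s)$.

For $g\in R$, put $x_i=g\xi(i)$ for $s\le i<s+f$, and extend by
$x_{i+f}=\Phi x_i$. This is a point of $Z$, because $R$ fixes both $\xi(s)$ and
$\xi(s+f)=\Phi\xi(s)$. These points form a connected family through $\xi$, so they
lie in $Z_0$. For $g\in R^\Phi$ the point is $g\xi$, and thus $gZ_0=Z_0$.

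\emph{Step 3.}
The Iwahori factorization of $G_{c-\rho}$ is unique and has $\Phi$-stable factors,
so $G_{c-\rho}^\Phi\subset P^+P^0P^-$. By Steps 1 and 2, $P^+$ is transitive on
$\Irr(Z)$. By Lemma~\ref{lem:vertex}, $P^-$ is conjugate to $P^+$ in $P$, so it is
transitive too. But $P^-$ fixes $Z_0$. Hence $Z=Z_0$.

The closure of $Z$ is bounded, so its stabilizer in $J$ is a bounded subgroup
containing $P$. By (B4) it equals $P$.
\end{proof}

\subsection{Counting the orbits}\label{ss:count}
Call two diagrams \emph{equivalent} if they differ by exchanging strands inside
blocks.

\begin{prop}\label{prop:bij}
The assignment $\xi-c\mapsto Y(\xi,c)$ induces a bijection from the equivalence
classes of tight diagrams to the $J$-orbits of $\delta$-dimensional irreducible
components of $X$.
\end{prop}

\begin{proof}
Up to equivalence, every diagram $y$ comes from a pair $(\xi,c)$. Indeed, we need
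$c\in\cA^\Phi$ with $c+y(0)\in\Z^{2m}$. We can choose it block by block, since two
strands of one block differ by an element of $\frac12+\Z$. When $f$ and $m$ are odd,
$c_m=\frac14$ is forced, and we may first have to exchange the two middle strands.
By Lemma~\ref{lem:lift}, pairs with equivalent diagrams are conjugate under
monomial matrices in $J$. By Lemma~\ref{lem:dim} we have $\dim X\le\delta$, and
$Y(\xi,c)$ is a component of dimension $\delta$. So the map is well defined.

\emph{Surjectivity.} Let $Y$ be a component of dimension $\delta$, and let
$c\in\cA^\Phi$ be generic. Then $Y$ is the closure of a component of the stratum
$X_c(\xi)$ that contains its generic point. Translating $Y$ and $(\xi,c)$ by a
block permutation in $J$, we may assume that $(\xi,c)$ is ordered
(Lemmas~\ref{lem:dim}(1) and \ref{lem:lift}). By Lemma~\ref{lem:lang} we may also
assume that this component of $X_c(\xi)$ is the one through $\xi$. Take $c_0$ as in
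Lemma~\ref{lem:dim}(2). The component of $X_{\{c,c_0\}}(\xi)$ through $\xi$ has
dimension $\delta$ and lies in both $X_c(\xi)$ and $X_{c_0}(\xi)$. Its closure is
therefore equal to both $Y$ and $Y(\xi,c_0)$.

\emph{Injectivity.} Suppose that $gY(\xi,c)=Y(\tilde\xi,\tilde c)$ for two tight
pairs and some $g\in J$. Comparing stabilizers, we get $gc=\tilde c$ from
Proposition~\ref{prop:irr} and (B4). The dense open subsets $gX_c(\xi)$ and
$X_{\tilde c}(\tilde\xi)$ meet. So by (B3), $\tilde y(i)$ is a rearrangement of
$y(i)$ for every $i$. Both diagrams are ordered, so each block occupies the same
heights in both. These heights determine the strands up to exchange, since
$y_j(i)-i/2$ is constant modulo $\Z$ and distinguishes the strands of a block.
\end{proof}

\begin{lemma}\label{lem:count}
There are $\binom fn^m$ equivalence classes of tight diagrams.
\end{lemma}

\begin{proof}
The \emph{shape} of a block is its set of strands up to a common vertical
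translation. The second half of a diagram is the mirror image of the first.
Tightness fixes the heights of the blocks, working outwards from the middle. So a
class of tight diagrams is a free choice of one shape for each block of the first
half and, if $f$ and $m$ are odd, of a symmetric shape for the middle block, all
subject to (b).

If $f$ is even, there are $m$ blocks to choose. A shape is a closed walk of $f$
steps, and there are $\binom fn$ of these.

Let $f=2n+1$, and put $b_0=\binom{2n}{n}$ and $b_1=\binom{2n}{n+1}$. Then
\[
b_0+b_1=f(b_0-b_1)=\binom fn .
\]
There are $f$ choices, modulo $f$, for the step at which the two strands of a block
cross. During that step they exchange two heights, which we normalize to be
$\pm\frac14$. During the next $2n$ steps they form closed walks starting at
$\frac14$ and $-\frac14$, the first staying above the second. Any such pair of walks
can occur.

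Raise the first walk by $\frac12$. The condition becomes that the two walks never
meet. Exchanging tails at the first meeting matches the pairs that do meet with the
pairs of walks of total displacements $-1$ and $+1$. So there are
$f(b_0^2-b_1^2)=\binom fn^2$ shapes for each of the $\lfloor m/2\rfloor$ blocks of
the first half. In the middle block the second walk is the negative of the first,
which must stay positive. The reflection principle gives $f(b_0-b_1)=\binom fn$
shapes.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:dim}(1), Proposition~\ref{prop:bij} and Lemma~\ref{lem:count} give
the dimension and the number of orbits. Proposition~\ref{prop:irr} and
Lemma~\ref{lem:vertex} give the stabilizers.
\end{proof}

\subsection{The mass formula}
The group $I^1$ is the Weil restriction of an inner form of $\Sp_{2m}$ over $F$ that
is compact at all real places. Let $U=\prod_vU_v\subset I^1(\A_f)$ be an open compact
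subgroup with each $U_v$ parahoric, and put
\[
\Mass(U)=\sum_{g\in I^1(\Q)\backslash I^1(\A_f)/U}
\bigl|I^1(\Q)\cap gUg^{-1}\bigr|^{-1}.
\]
Prasad's volume formula \cite{Prasad}, in the form given in
\cite[(2.12) and Proposition 2.13]{GHY}, states that
\begin{equation}\label{eq:mass}
\Mass(U)=\frac1{2^{md}}\prod_{j=1}^m|\zeta_F(1-2j)|\cdot
\prod_v\frac{\prod_{i=1}^m(q_v^{2i}-1)}{|\overline U_v(\F_{q_v})|'} .
\end{equation}
Here $\overline U_v$ is the reductive quotient, and $|\cdot|'$ is the part of the
order that is prime to $q_v$. For $\Sp_{2m}$, ${\rm U}_m$ and
$\Res_{\F_{q_v^2}/\F_{q_v}}\Sp_m$, the denominators are
\[
\prod_{i=1}^m(q_v^{2i}-1),\qquad\prod_{i=1}^m\bigl(q_v^i-(-1)^i\bigr),\qquad
\prod_{i=1}^{m/2}(q_v^{4i}-1).
\]
So the factor at $v$ in \eqref{eq:mass} is, respectively,
\begin{equation}\label{eq:factors}
1,\qquad\prod_{i=1}^m\bigl(q_v^i+(-1)^i\bigr),\qquad
\prod_{i=1}^{m/2}(q_v^{4i-2}-1).
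\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nonempty} we may apply Proposition~\ref{prop:unif}. Since
$\dim X_v=\delta(f_v)$, Lemma~\ref{lem:purity} shows that every component of every
$X_v$ has dimension $\delta(f_v)$. By Theorem~\ref{thm:local}, the $I^1(\Q)$-set
\[
S=\prod_{v\mid p}\Irr(X_v)\times\G^1(\A_f^p)/\G^1(\wh\Z^p)
\]
is thus a disjoint union of $\prod_{v\mid p}\binom{f_v}{\lfloor f_v/2\rfloor}^m$
sets of the form $I^1(\A_f)/U$. The reductive quotients of each such $U$ are given
by Theorem~\ref{thm:local} for $v\mid p$ and by Lemma~\ref{lem:lattice}(1) for
$v\nmid p$. By \eqref{eq:factors}, the factor at $v$ in \eqref{eq:mass} is
$\lambda_v$ if $v\mid\Delta'$ and $1$ otherwise. The sign of $\zeta_F(1-2j)$ is
$(-1)^{dj}$, so
\[
\Mass(U)=\frac{(-1)^{dm(m+1)/2}}{2^{md}}\prod_{j=1}^m\zeta_F(1-2j)
\prod_{v\mid\Delta'}\lambda_v .
\]

The set in parentheses in Proposition~\ref{prop:unif} maps equivariantly onto $S$.
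The fibers have $[\G(\wh\Z^p):\K^p]=|\G(\Z/N\Z)|$ elements, by
Lemma~\ref{lem:lattice}(2). The group $I^1(\Q)$ acts freely on that set. Indeed, an
element with a fixed point lies in a compact subgroup of $I^1(\A)$, so it has finite
order. It also lies in a conjugate of $\K^p$, and $N\ge3$, so it is trivial by
Serre's lemma. Hence exactly $|\G(\Z/N\Z)|/|\Gamma|$ orbits lie above an orbit in
$S$ with stabilizer $\Gamma$. Summing over $I^1(\Q)\backslash S$, we obtain
\[
|\Irr(\Mss)|=|\G(\Z/N\Z)|\cdot
\prod_{v\mid p}\binom{f_v}{\lfloor f_v/2\rfloor}^m\cdot\Mass(U).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine
Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local,
I, II}, Publ. Math. IH\'ES \textbf{41} (1972) and \textbf{60} (1984).

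\bibitem{dJO} A.~J. de Jong and F.~Oort, \emph{Purity of the stratification by
Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem{GHY} W.~T. Gan, J.~P. Hanke and J.-K. Yu, \emph{On an exact mass formula
of Shimura}, Duke Math. J. \textbf{107} (2001), 103--133.

\bibitem{Hamacher} P.~Hamacher, \emph{The geometry of Newton strata in the
reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. \textbf{164}
(2015), 2809--2895.

\bibitem{HV} P.~Hamacher and E.~Viehmann, \emph{Irreducible components of minuscule
affine Deligne--Lusztig varieties}, Algebra Number Theory \textbf{12} (2018),
1611--1634.

\bibitem{HI} K.~Hashimoto and T.~Ibukiyama, \emph{On class numbers of positive
definite binary quaternion hermitian forms}, J. Fac. Sci. Univ. Tokyo Sect. IA
Math. \textbf{27} (1980), 549--601.

\bibitem{HZZ} X.~He, R.~Zhou and Y.~Zhu, \emph{Stabilizers of irreducible
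components of affine Deligne--Lusztig varieties}, arXiv:2109.02594.

\bibitem{Jac} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J.
Math. \textbf{84} (1962), 441--465.

\bibitem{Kottwitz} R.~E. Kottwitz, \emph{Points on some Shimura varieties over
finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem{LO} K.-Z. Li and F.~Oort, \emph{Moduli of supersingular abelian
varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem{NieGL} S.~Nie, \emph{Semi-modules and irreducible components of affine
Deligne--Lusztig varieties}, arXiv:1802.04579.

\bibitem{Nie} S.~Nie, \emph{Irreducible components of affine Deligne--Lusztig
varieties}, Camb. J. Math. \textbf{10} (2022); arXiv:1809.03683.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{Prasad} G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of
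semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 91--114.

\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Studies 141, Princeton Univ. Press, 1996.

\bibitem{ST} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties},
Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem{Shimada} R.~Shimada, \emph{On $\mathbb J$-strata with parahoric
stabilizers in affine Deligne--Lusztig varieties}, arXiv:2606.03062.

\bibitem{Tate} J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes
sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, Exp.~352.

\bibitem{TXY} Y.~Terakado, J.~Xue and C.-F. Yu, \emph{On the supersingular locus of
Shimura varieties for quaternionic unitary groups}, arXiv:2311.18354.

\bibitem{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos.
Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

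\bibitem{XZ} L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric
Satake}, arXiv:1707.05700.

\bibitem{Yu} C.-F. Yu, \emph{The supersingular loci and mass formulas on Siegel
modular varieties}, Doc. Math. \textbf{11} (2006), 449--468.

\bibitem{ZZ} R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible
components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{8} (2020),
149--241.

\bibitem{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed
characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
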